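\documentclass{article}
\usepackage{amsthm,amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}

\title{Order embeddings of domains in finite-dimensional ordered vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a finite-dimensional real vector space ordered by an arbitrary proper cone. We determine all local order embeddings of a connected open subset of $V$ into an ordered space of no larger dimension, assuming neither continuity nor surjectivity. Unless the cone splits off a half-line, each such map is an explicit birational order isomorphism onto its image and extends to a biholomorphic map of tube domains. \v Semrl's theorem on real matrix domains is the case of the positive semidefinite cone. We also identify the cones that admit nonaffine order embeddings.
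\end{abstract}

\section{Introduction}

Let $V$ be a real vector space of finite dimension $d$ and $C\subset V$ a proper cone, that is, a closed convex cone with nonempty interior $C^\circ$ and with $C\cap(-C)=\{0\}$. We write $x\le y$ if $y-x\in C$, and $x<y$ if $y-x\in C^\circ$. Throughout the paper, $W$ is a second space, ordered by a proper cone $K$, and
$$\dim W\le \dim V.$$
A domain is a nonempty connected open set. A map $\phi$ from a subset of $V$ into $W$ is an order embedding if
$$x\le y\iff \phi(x)\le\phi(y)$$
for all $x,y$ in this subset, and it is then an order isomorphism onto its image. A map on a domain $\U$ is a local order embedding if it is an order embedding near each point. Translations allow us to assume that $0\in\U$ and $\phi(0)=0$.

Suppose that $V=W=S_n$, $n\ge2$, is the space of real symmetric matrices with Loewner's order. \v Semrl \cite{Se} proved that every order embedding of a domain, normalized in this way, has the form $X\mapsto T(XS+I)^{-1}XT^t$ with $S\in S_n$ and $T$ invertible. We solve the same problem for every pair of proper cones.

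The restriction $n\ge 2$ has the following counterpart. We say that $C$ has a \emph{half-line summand} if $C=\R_+r+(C\cap H)$ for some linear hyperplane $H$ and some $r\notin H$. To describe the maps that will occur, let $G$ be the group of linear bijections of $V$ that map $C$ onto itself, and let $\g$ be its Lie algebra. Let $\A(C)$ be the space of symmetric bilinear maps $A:V\times V\to V$ such that $A_x=A(x,\cdot)$ lies in $\g$ for every $x$. For $A\in\A(C)$ put
$$B_A(x)=I+2A_x+2A_x^2-A_{A(x,x)},\qquad \W_A=\{x\in V:\det B_A(x)\ne0\},$$
let $\U_A$ be the component of $\W_A$ containing $0$, and define
$$\psi_A(x)=B_A(x)^{-1}\bigl(x+A(x,x)\bigr).$$
For example, if $V=S_n$ and $A(X,Y)=\frac12(XSY+YSX)$, then $B_A(X)Y=(XS+I)Y(SX+I)$ and $\psi_A(X)=(XS+I)^{-1}X$. We denote the tube domain $V+iC^\circ$ by $\Pi_C$.

\begin{proposition}\label{model}
Assume that $C$ has no half-line summand and let $A\in\A(C)$.
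\begin{itemize}
\item The map $\psi_A$ is an order isomorphism of $\U_A$ onto $\U_{-A}$ with inverse $\psi_{-A}$.
\item If $x_k\in\U_A$ and $x_k\to x\notin\U_A$, then $\|\psi_A(x_k)\|\to\infty$.
\item The formula for $\psi_A$ defines a biholomorphic automorphism of $\Pi_C$.
\end{itemize}
\end{proposition}

\begin{theorem}\label{main}
Assume that $C$ has no half-line summand. Let $\U\subset V$ be a domain containing $0$ and $\phi:\U\to W$ a local order embedding with $\phi(0)=0$. Then there are a unique linear bijection $T:V\to W$ and a unique $A\in\A(C)$ such that $TC=K$, $\U\subset\U_A$, and
$$\phi(x)=T\psi_A(x),\qquad x\in\U.$$
\end{theorem}

Together, these two statements give the following.

\begin{corollary}
If $C$ has no half-line summand, then every local order embedding of a domain of $V$ into $W$ is a birational diffeomorphism onto a domain of $W$ and an order isomorphism.
\end{corollary}

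The hypothesis on $C$ can be removed at the price of a longer formula. Every proper cone can be written as $C=\R_+^k\times C_0\subset\R^k\times V_0$, where $C_0$ has no half-line summand and $V_0$ may be zero. Write points as $(s,x)$ with $s\in\R^k$. A real function $h$ on a domain is of \emph{type $j$} if, near each point, it preserves order and satisfies $h(s,x)<h(s',x')$ whenever $s_j<s_j'$. Locally, such a function is a strictly increasing function of $s_j$ alone, except on the countably many hyperplanes where it jumps.

\begin{theorem}\label{general}
Let $C=\R_+^k\times C_0$ be any proper cone, $\U$ a domain containing $0$, and $\phi:\U\to W$ a map with $\phi(0)=0$. Then $\phi$ is a local order embedding if and only if
$$\phi(s,x)=T\bigl(h_1(s,x),\dots,h_k(s,x),\psi_A(x)\bigr),\qquad (s,x)\in\U,$$
where $T$ is a linear bijection with $TC=K$, each $h_j$ is of type $j$, $A\in\A(C_0)$, and $\U\subset\R^k\times\U_A$.
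\end{theorem}

We call a proper cone $C$ a \emph{Siegel cone} if, for some linear identification $V=\R\times E\times Z$, it is the closure of
\begin{equation}\label{siegel}
\{(t,u,z):\ t>0,\ tz-q(u,u)\in\Gamma\},
\end{equation}
where $\Gamma\subset Z$ is a proper cone and $q:E\times E\to Z$ is symmetric and bilinear. The spaces $E$ and $Z$ may be zero.

\begin{theorem}\label{affine}
Let $C$ be any proper cone. Some domain of $V$ has a nonaffine order embedding into an ordered space of dimension $d$ if and only if $C$ is a Siegel cone.
\end{theorem}

The closest earlier results are \cite{Se} and its complex predecessor by Mori and \v Semrl \cite{MoS}. For Lorentz cones there is Alexandrov's work on maps of domains \cite{Al2}. For symmetric cones there are Liouville theorems for smooth causal maps \cite{Be,Ka}, and a description of the bijective order isomorphisms between closed order intervals \cite{RW}. For general cones, the affinity theorems of \cite{Al1,Ro1,NS,AS,LGI} concern surjective maps between whole spaces, cones, or other upper sets. As noted in \cite{LGI}, the parallelogram argument used there fails on bounded domains. We know of no earlier classification for general cones on arbitrary domains, even for homeomorphisms.

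The algebraic side of our answer is classical in several complex variables. Quadratic vector fields on tube domains appear in \cite{KMO}, and Rothaus \cite{Ro2} described the nonaffine biholomorphisms of tubes, and the cones that admit them, by Jordan algebras. Lemmas \ref{jordan} and \ref{structure} are versions of that theory, proved here in the form we need. What is new is that the order alone forces a map to be of this kind. The main step is a Harnack-type inequality for the increments of an order embedding (Lemma \ref{lip}). Starting at a point of continuity, and finishing with an identity theorem and blow-up at $\partial\U_A$, are ideas taken from \cite{MoS,Se}.

Section 2 contains the algebraic and analytic preparations, and Section 3 the proofs of the three theorems. Section 4 treats special cones, a Loewner theorem, comparability preservers, and the sharpness of the hypotheses.

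\section{Preliminary results}

We write $[x,y]=\{z:x\le z\le y\}$. Fix $e\in C^\circ$ and use the norm on $V$ whose closed unit ball is $[-e,e]$. Norm $W$ in the same way by some $e'\in K^\circ$. Let $C^*$ be the cone of linear functionals that are nonnegative on $C$. A point of $C$ lies in $\partial C$ exactly when a nonzero member of $C^*$ vanishes at it. Hence, if $a,b\in C$ and one combination of $a,b$ with positive coefficients lies in $C^\circ$, then all such combinations do. A \emph{contact pair} is a pair $(r,\ell)\in C\times C^*$ with $\ell(r)=0$.

A nonzero $r\in C$ is extreme if $[0,r]\subset\R r$, and exposed if $C\cap\ker\ell=\R_+r$ for some $\ell\in C^*$. We use the following known facts.
\begin{itemize}
\item The extreme vectors generate $C$, and the exposed vectors are dense among them (Straszewicz's theorem); see \cite[Section 18]{Roc}.
\item A linear map $L$ lies in $\g$ if and only if $\ell(Lr)=0$ for all contact pairs $(r,\ell)$ \cite{SV}.
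\item If $L(t)\in\g$ is continuous in $t$, then a solution of $\dot M=L(t)M$ or of $\dot M=ML(t)$ that starts in $G$ stays in $G$.
\end{itemize}

\begin{lemma}\label{geom}
Assume that $C$ has no half-line summand and let $H$ be a linear hyperplane.
\begin{enumerate}
\item[(i)] There are two linearly independent extreme vectors outside $H$.
\item[(ii)] There are $r_1,\dots,r_m\in\partial C\setminus H$ such that for each nonzero $b\in C$ we have $r_i+b>0$ for some $i$. The $r_i$ may be replaced by any positive multiples.
\end{enumerate}
\end{lemma}

\begin{proof}
Some extreme ray lies outside $H$. If there were only one, it would be a half-line summand. This proves (i).

Fix a nonzero $b\in C$. Since $-b\notin C$, each $p\in C^\circ$ can be written as $p=r+sb$ with $r\in\partial C$ and $s>0$. If $r$ always belonged to $H$, then $b\notin H$, and taking closures would give $C=\R_+b+(C\cap H)$. So $r+b>0$ for some $r\in\partial C\setminus H$. This condition is open in $b$, and (ii) follows from the compactness of the set of unit vectors of $C$.
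\end{proof}

\begin{lemma}\label{extreme}
Let $A\in\A(C)$. Then $A(r,r)\in\R r$ for each extreme vector $r$. If $A(r,r)=0$ for all extreme $r$, then $A=0$.
\end{lemma}

\begin{proof}
The flow $F_t$ of the vector field $A(x,x)$ is defined for $|t|\le1$ on a ball about $0$, and it fixes $0$. The derivative $DF_t(x)$ solves $\dot M=2A_{F_t(x)}M$, $M(0)=I$, so it lies in $G$. Thus $F_t$ preserves order on the ball. For a short extreme vector $r$ we get $0\le F_{-t}(\frac12F_t(r))\le r$, so the middle term lies in $\R r$. Its derivative at $t=0$ is $\frac14A(r,r)$.

Suppose that $A(r,r)=0$ for all extreme $r$. Applying this to the extreme vectors $\exp(tA_x)r$ and differentiating, we get $A_r^2x=A(r,A_xr)=0$ for all $x$. Hence $I+tA_r=\exp(tA_r)\in G$ for all real $t$. Letting $t\to\pm\infty$ gives $\pm A_rC\subset C$, so $A_r=0$. The extreme vectors span $V$, and therefore $A=0$.
\end{proof}

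A locally integrable vector field $X$ on an open ball is an \emph{infinitesimal automorphism} if $\partial_r(\ell\circ X)=0$, in the sense of distributions, for all contact pairs $(r,\ell)$. For smooth $X$ this says that $DX$ takes values in $\g$. The bracket $[X,Y]=DY\cdot X-DX\cdot Y$ of two smooth infinitesimal automorphisms is again one, since its derivative is $\partial_XDY-\partial_YDX+[DY,DX]$.

\begin{lemma}\label{quadratic}
If $C$ has no half-line summand, then every infinitesimal automorphism agrees almost everywhere with a polynomial of degree at most two.
\end{lemma}

\begin{proof}
Mollification preserves the defining equations, and the polynomials of degree at most two form a finite-dimensional space. So we may assume that $X$ is smooth. Let $\Theta$ be its third derivative at some point. Then $\Theta(a,\cdot,\cdot)\in\A(C)$ for every $a$.

Let $r$ be extreme. By Lemma \ref{extreme}, $\Theta(a,r,r)=\lambda(a)r$ for a linear functional $\lambda$. Suppose $\lambda\ne0$. By Lemma \ref{geom}(i) and Straszewicz's theorem there is an exposed vector $r'\notin\R r$ with $\lambda(r')\ne0$. Let $\ell$ expose $r'$. Since $\Theta(r,r,\cdot)\in\g$, we get
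$$0=\ell(\Theta(r,r,r'))=\lambda(r')\ell(r)\neq0,$$
which is absurd. Thus $\Theta(a,r,r)=0$ for all $a$ and all extreme $r$, and Lemma \ref{extreme} gives $\Theta=0$.
\end{proof}

When $A\in\A(C)$ is fixed we write $xy=A(x,y)$ and $x^{k+1}=xx^k$.

\begin{lemma}\label{jordan}
Assume that $C$ has no half-line summand. The vector fields $A(x,x)$, $A\in\A(C)$, commute with each other. Each $A\in\A(C)$ makes $V$ a Jordan algebra, and for every $a\in V$ the map
$$A^a(x,y)=x(ya)+y(xa)-(xy)a$$
belongs to $\A(C)$.
\end{lemma}

\begin{proof}
The bracket of two of these fields is homogeneous of degree three, so it vanishes by Lemma \ref{quadratic}. The field $A^a(x,x)$ is the bracket of $ax$ and $x^2$, so $A^a\in\A(C)$. That it commutes with $x^2$ for every $a$ means that
$$2A_x^3+A_{x^3}=2A_xA_{x^2}+A_{x^2}A_x.$$
Applying both sides to $x$ gives $x^4=x^2x^2$, and differentiating the latter identity gives
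$$2A_x^3+A_{x^3}=4A_{x^2}A_x-A_xA_{x^2}.$$
Hence $A_xA_{x^2}=A_{x^2}A_x$, which is the Jordan identity.
\end{proof}

We recall some facts about finite-dimensional real Jordan algebras; see \cite[Chapters II--IV]{FK} and \cite{Mc}. They are power-associative and remain Jordan algebras when a unit is adjoined. Put $P(a)y=2a(ay)-a^2y$. In a unital algebra, $a$ is invertible in $\R[a]$ if and only if $P(a)$ is invertible. In that case $a^{-1}=P(a)^{-1}a$, $P(a^{-1})=P(a)^{-1}$, and the derivative of inversion at $a$ is $-P(a)^{-1}$. Multiplication by an idempotent $r$ is diagonalizable with eigenvalues in $\{1,\frac12,0\}$. Its eigenspaces $J_1,J_{1/2},J_0$ satisfy $J_1=\operatorname{Im}P(r)$ and the Peirce rules
$$J_0J_0\subset J_0,\qquad (J_0+J_1)J_{1/2}\subset J_{1/2},\qquad J_{1/2}J_{1/2}\subset J_0+J_1.$$

Suppose that $C$ is presented as a Siegel cone. For $v\in E$ put
$$\Lambda(t,u,z)=(t,\tfrac12u,0),\qquad N_v(t,u,z)=(0,\tfrac12tv,q(u,v)).$$
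The maps $\exp(s\Lambda)$ and
\begin{equation}\label{shear}
\exp(2N_v)(t,u,z)=\bigl(t,\ u+tv,\ z+2q(u,v)+tq(v,v)\bigr)
\end{equation}
preserve the set (\ref{siegel}), so $\Lambda,N_v\in\g$. For $\kappa\in\R$, the symmetric bilinear map determined by
\begin{equation}\label{elem}
A(x,x)=\kappa\,(t^2,tu,q(u,u)),\qquad x=(t,u,z),
\end{equation}
has $A_x=\kappa(t\Lambda+N_u)$. It therefore lies in $\A(C)$. We call it \emph{elementary}.

\begin{lemma}\label{structure}
Assume that $C$ has no half-line summand. Then $\A(C)\ne\{0\}$ if and only if $C$ is a Siegel cone. Every member of $\A(C)$ is a sum of elementary ones, possibly coming from different presentations of $C$. Moreover, $\dim\A(C)\le d$.
\end{lemma}

\begin{proof}
Let $0\ne A\in\A(C)$. By Lemma \ref{extreme}, after multiplying $A$ by a nonzero scalar we have $r^2=r$ for some extreme $r$. The same lemma gives $P(r)a=A^a(r,r)\in\R r$ for all $a$, so $J_1=\R r$. Put $E=J_{1/2}$ and $Z=J_0$, identify $tr+u+z$ with $(t,u,z)$, and let $q(u,v)$ be the $Z$-component of $uv$. Define $\Lambda$ and $N_v$ by the formulas above. Then $\Lambda=A_r\in\g$. For $v\in E$, the Peirce rules show that $A_v$ is the sum of $N_v$, which lowers eigenvalues of $\Lambda$ by $\frac12$, and a map that raises them by $\frac12$. Hence $2N_v=A_v-2[\Lambda,A_v]\in\g$.

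The projections onto $\R r$ and $Z$ are the limits of $\exp(s(\Lambda-I))$ and $\exp(-s\Lambda)$ as $s\to\infty$, so they map $C$ into itself. Thus $t\ge0$ on $C$, the cone $\Gamma=C\cap Z$ is proper in $Z$, and $(t,0,z)\in C$ exactly when $t\ge0$ and $z\in\Gamma$. For $t>0$, formula (\ref{shear}) with $v=-u/t$ now shows that $(t,u,z)\in C$ if and only if $tz-q(u,u)\in\Gamma$. So $C$ is a Siegel cone.

The Peirce rules give $A^r(x,x)=2x(xr)-x^2r=(t^2,tu,q(u,u))$, so $A^r$ is elementary. By its definition, $A^r(r,\cdot)=A_r$, and $A^r(x,\cdot)=0$ whenever $A_x=0$. Therefore the space $\{x:A_x=0\}$ grows strictly when $A$ is replaced by $A-A^r$. By induction $A$ is a sum of elementary maps. Finally, $\operatorname{tr}A_r\ge1$. So the linear map from $\A(C)$ to $V^*$ that sends $A$ to $x\mapsto\operatorname{tr}A_x$ is injective.
\end{proof}

\begin{proof}[Proof of Proposition \ref{model}]
Adjoin a unit $1$ to the Jordan algebra $(V,A)$. The operator $P(1+x)$ acts as $B_A(x)$ on $V$ and as the identity on the quotient by $V$. So $x\in\W_A$ exactly when $1+x$ is invertible, and then
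$$\psi_A(x)=1-(1+x)^{-1},\qquad D\psi_A(x)=B_A(x)^{-1}=B_A(-\psi_A(x)).$$
Also $\W_{-A}=-\W_A$ and $\psi_{-A}(y)=-\psi_A(-y)=(1-y)^{-1}-1$. Hence $\psi_A:\U_A\to\U_{-A}$ is a diffeomorphism with inverse $\psi_{-A}$. If $x_k\in\U_A$, $x_k\to x$, and $\psi_A(x_k)$ has a bounded subsequence, then so does $B_A(x_k)^{-1}$. Then $x\in\W_A$, and so $x\in\U_A$. This proves the second item.

The curve $x(1+sx)^{-1}$ solves $\dot y=-y^2$. Thus, near $0$, the map $\psi_A$ is the time-one map of the field $-A(x,x)$, and Lemma \ref{jordan} gives $\psi_{A+A'}=\psi_A\circ\psi_{A'}$ near $0$. For the elementary map (\ref{elem}), the flow is
$$(t,u,z)\mapsto\Bigl(\frac{t}{1+s\kappa t},\ \frac{u}{1+s\kappa t},\ z-\frac{s\kappa\, q(u,u)}{1+s\kappa t}\Bigr).$$
On $\Pi_C$ we have $\operatorname{Im}t>0$, so the complexified flow exists there for all real $s$. Along a trajectory $\xi+i\eta$ we have $\dot\eta=-2A_\xi\eta$, so $\eta$ stays in $C^\circ$. The flow therefore consists of automorphisms of $\Pi_C$. By Lemma \ref{structure}, a general $\psi_A$ agrees near $0$ with a composition $\Psi$ of such maps, and $\Psi$ is holomorphic on the union of $\Pi_C$ and a complex ball about $0$. The identities $B_A\,D\Psi=I$ and $B_A(x)\Psi(x)=x+x^2$ persist on this connected set. This proves the third item, and shows that $\Delta=\det B_A$ has no zeros in $\Pi_C$.

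As in Lemma \ref{extreme}, $D\psi_A\in G$ near $0$. So $B_A^{-1}\partial_vB_A\in\g$ for all $v$, first near $0$ and then, by analyticity, on $\U_A$. Integrating along paths, we find that $B_A$ and $D\psi_A$ take values in $G$ throughout $\U_A$.

Let $x,y\in\U_A$ and $x<y$. The real polynomial $p(\zeta)=\Delta(x+\zeta(y-x))$ has no zeros in the upper half-plane, so all its zeros are real. The set $\Pi_C\cup\U_A$ is star-shaped about $ie$, so $\Delta$ has a continuous argument on it. This argument is constant on $\U_A$, where $\Delta$ is real. On the other hand, along the upper semicircle from $1$ to $0$ the argument of $p$ increases by $\pi$ times the number of zeros in $(0,1)$. Hence there are no such zeros, and the segment from $x$ to $y$ lies in $\U_A$. Integrating $D\psi_A$ along it gives $\psi_A(x)\le\psi_A(y)$. By continuity the same holds when $x\le y$. Applying this to $-A$ as well proves the first item.
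\end{proof}

We turn to an arbitrary order embedding $\phi:\U\to W$ of a domain. It is locally bounded, because closed balls are order intervals. By monotonicity the limits
$$\phi_\pm(x)=\lim_{t\downarrow0}\phi(x\pm te)$$
exist. Put $\Phi(x)=[\phi_-(x),\phi_+(x)]$ and $\Phi(S)=\bigcup_{x\in S}\Phi(x)$. Thus $w\in\Phi(x)$ means that $\phi(x-te)\le w\le\phi(x+te)$ for all small $t>0$. This description has two immediate consequences.
\begin{enumerate}
\item[(a)] If $w\in\Phi(x)$ and $w'\in\Phi(y)$, then $x<y$ implies $w\le w'$, and $w\le w'$ implies $x\le y$.
\item[(b)] If $x_k\to x\in\U$, $0\le\eps_k\to0$, and $\phi_-(x_k-\eps_ke)\le w_k\le\phi_+(x_k+\eps_ke)$, then $(w_k)$ is bounded and its cluster points lie in $\Phi(x)$.
\end{enumerate}
By (a), the order-preserving map $\phi_-$ is an order embedding, and the sets $\Phi(x)$ are pairwise disjoint. So there is an order-preserving map $g:\Phi(\U)\to\U$ that equals $x$ on $\Phi(x)$. By (b), the graph of $\Phi$ over a compact set is compact. Also $\ell\circ\phi_-$ is lower semicontinuous for $\ell\in K^*$, so $\phi_-$ is a Borel map. Finally, $\phi$ is continuous at $x$ exactly when $\phi_-(x)=\phi_+(x)$. On a line parallel to $e$ this fails at only countably many points, so points of continuity exist.

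The next lemma is a set-valued form of invariance of domain. We adapt the usual proof through Borsuk's theorem.

\begin{lemma}\label{open}
In this situation $\dim W=d$, the set $\Phi(\U)$ is open, and $g$ is continuous. Moreover, $g(w)<g(w')$ implies $w<w'$.
\end{lemma}

\begin{proof}
Take a closed ball $\B\subset\U$ of radius $\rho$, centred at $0$ after a translation. For small $\eps<\rho/2$ and $x\in\B$, let $\phi_\eps(x)$ be the mean of $\phi_-$ over the ball of radius $\eps$ about $x$. Then $\phi_\eps$ is continuous and
$$\phi_-(x-\eps e)\le\phi_\eps(x)\le\phi_-(x+\eps e).$$
So $\phi_\eps(x)=\phi_\eps(y)$ forces $\|x-y\|\le2\eps$. Hence the homotopy $\phi_\eps(x)-\phi_\eps(-sx)$, $0\le s\le1$, has no zeros on $\partial\B$. For $s=1$ it is an odd map. The Borsuk--Ulam theorem gives $\dim W=d$, and Borsuk's theorem shows that the degree of $\phi_\eps$ on $\B$ at $\phi_\eps(0)$ is odd.

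Choose a convex open neighbourhood $N$ of $\Phi(0)$ whose closure misses the compact set $\Phi(\partial\B)$. By (b), for small $\eps$ the set $N$ contains $\phi_\eps(0)$ and misses $\phi_\eps(\partial\B)$. The degree is then nonzero at every point of $N$, so $N\subset\phi_\eps(\B)$. Letting $\eps\to0$ and using (b) again, we get $N\subset\Phi(\B)$. As the ball was arbitrary, $\Phi(\U)$ is open and $g$ is continuous.

If $g(w)<g(w')$, then $g(w)<g(w'')$, and so $w\le w''$, for all $w''$ near $w'$. Thus $w<w'$.
\end{proof}

\begin{lemma}\label{lip}
Assume that $C$ has no half-line summand. Then an order embedding $\phi:\U\to W$ is Lipschitz near each of its points of continuity.
\end{lemma}

\begin{proof}
Let the point be $0$, with $\phi(0)=0$. After multiplying $\phi$ by a positive constant, $\Phi(\U)$ contains the ball of radius $2$ about $0$. Choose an open ball $\B$ about $0$, of radius $\rho$, such that $[-2\rho e,2\rho e]\subset\U$ and $\|w\|<1/2$ on $\Phi(\B)$. Put
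$$\delta_t(x)=\phi_-(x+te)-\phi_-(x)\in K,\qquad x\in\B,\quad 0<t<\rho.$$

\emph{Step 1.} Let $S\subset\B$ be compact. Let $r_1,\dots,r_m$ be as in Lemma \ref{geom}(ii), with $S+r_i\subset\B$. We claim that for some constant $M$,
\begin{equation}\label{harnack}
\|\delta_t(x)\|\le M\sum_{i=1}^m\|\delta_t(x+sr_i)\|,\qquad x\in S,\quad \tfrac12\le s\le1,\quad 0<t<\rho.
\end{equation}
Consider all tuples $(x,s,w,w_1,\dots,w_m,a)$ with $x,s$ as in (\ref{harnack}) and
$$w\in\Phi(x),\qquad w\le w_i\in\Phi(x+sr_i),\qquad a\in K,\quad \|a\|=1.$$
For such a tuple, $w+a$ and all $w_i+a$ lie in $\Phi(\U)$, while $w+a\notin\Phi(\B)$. So $b=g(w+a)-x$ is a nonzero element of $C$. Choose $i$ with $b+sr_i>0$. Since $w_i+a$ dominates both $w+a$ and $w_i$, the point $g(w_i+a)$ dominates both $x+b$ and $x+sr_i$. Thus
$$g(w_i+a)\ge x+\tfrac12(b+sr_i)>g(w),$$
and Lemma \ref{open} gives $w_i-w+a>0$. The tuples form a compact set. So there is $c>0$ such that each tuple satisfies $w_i-w+a>ce'$ for some $i$.

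Suppose $\delta_t(x)\ne0$. Apply the last statement to $w=\phi_-(x)$, $w_i=\phi_-(x+sr_i)$, and $a=\delta_t(x)/\|\delta_t(x)\|$, and let $i$ be the resulting index. We have $w_i-w\in\partial K$. Otherwise $w\le\phi(x+sr_i-\eps e)$ for some $\eps>0$, and (a) would give $r_i>0$. Choose $\ell\in K^*$ with $\ell(w_i-w)=0$ and $\ell(e')=1$. Then $\ell(a)\ge c$. By monotonicity $\delta_t(x)\le(w_i-w)+\delta_t(x+sr_i)$, and hence
$$c\|\delta_t(x)\|\le\ell(\delta_t(x))\le\ell(\delta_t(x+sr_i))\le\|\delta_t(x+sr_i)\|.$$
This proves (\ref{harnack}).

\emph{Step 2.} Let $Q$ be the parallelepiped spanned by $k$ linearly independent vectors, with its $k$-dimensional Lebesgue measure, and let $S$ be a compact set with $S+Q\subset\B$. We show by downward induction on $k$ that
\begin{equation}\label{mean}
\sup_{x\in S,\ 0<t<\rho}\ \frac1t\int_Q\|\delta_t(x+y)\|\,dy<\infty.
\end{equation}
For $k=d$, choose $\lambda\in K^*$ with $\|w\|\le\lambda(w)$ on $K$, and let $h$ be the restriction of $\lambda\circ\phi_-$ to a line parallel to $e$. Then
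$$\int_\alpha^\beta(h(s+t)-h(s))\,ds=\int_\beta^{\beta+t}h-\int_\alpha^{\alpha+t}h.$$
Since $\phi_-$ is bounded on $[-2\rho e,2\rho e]$, Fubini's theorem gives $\int_\B\|\delta_t\|=O(t)$, and (\ref{mean}) follows.

For $k<d$, apply Lemma \ref{geom}(ii) to a hyperplane containing $Q$. Take the $r_i$ so short that the $(k+1)$-dimensional parallelepipeds $Q_i=\{y+sr_i:y\in Q,\ 0\le s\le1\}$ satisfy $S+Q_i\subset\B$. Apply (\ref{harnack}) on the compact set $S+Q$ and integrate over $y\in Q$ and $s\in[\frac12,1]$. Then (\ref{mean}) for the $Q_i$ gives (\ref{mean}) for $Q$.

For $k=0$, (\ref{mean}) says that $\|\delta_t\|=O(t)$ uniformly on compact subsets of $\B$. If $x\ne y$ are near $0$ and $t=\|x-y\|$, then $\phi(x)$ and $\phi(y)$ lie in $[\phi_-(x-2te),\phi_-(x+2te)]$. Therefore $\|\phi(x)-\phi(y)\|\le\|\delta_{4t}(x-2te)\|=O(t)$.
\end{proof}

\begin{proposition}\label{local}
Assume that $C$ has no half-line summand. Let $\phi$ be an order embedding of a neighbourhood of $0$ into $W$, continuous at $0$, with $\phi(0)=0$. Then $\phi=T\psi_A$ near $0$, for some $A\in\A(C)$ and some linear bijection $T$ with $TC=K$.
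\end{proposition}

\begin{proof}
By Lemmas \ref{open} and \ref{lip}, $\phi$ is a Lipschitz homeomorphism of a small ball onto an open set. If $\phi$ has an invertible derivative $T$ at a point $x$, then $TC=K$. Indeed, $TC\subset K$ by monotonicity, and $Tv>0$ implies $\phi(x+tv)\ge\phi(x)$ for small $t>0$, whence $v\in C$. Such points exist by Rademacher's theorem and the area formula, since the image has positive measure. So $K$ has no half-line summand either, and Lemma \ref{lip} applies to $\phi^{-1}$. Thus $\phi$ is bi-Lipschitz near $0$.

For $v\in W$ and small $t>0$ consider, on a smaller ball, the fields
$$X_t(x)=\frac{\phi^{-1}(\phi(x)+tv)-x}{t}.$$
They are uniformly bounded, and as $t\to0$ they converge almost everywhere to $X(x)=D\phi(x)^{-1}v$. Let $(r,\ell)$ be a contact pair. The map $x\mapsto x+tX_t(x)$ preserves order and $\ell(r)=0$, so $\ell\circ X_t$ is nondecreasing in the direction $r$. Hence $\partial_r(\ell\circ X)\ge0$ as a distribution. Replacing $v$ by $-v$ changes the sign of $X$, so $X$ is an infinitesimal automorphism.

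By Lemma \ref{quadratic}, $D\phi(x)^{-1}$ agrees almost everywhere with a polynomial in $x$. Its determinant is bounded away from zero because $D\phi$ is bounded. It follows that $\phi$ is real analytic near $0$, with invertible derivative.

Put $T=D\phi(0)$ and replace $\phi$ by $T^{-1}\phi$. Now $D\phi$ takes values in $G$ and $D\phi(0)=I$, so $A=-\frac12D^2\phi(0)$ belongs to $\A(C)$. The analytic map $\chi=\psi_{-A}\circ\phi$ satisfies $\chi(x)=x+O(\|x\|^3)$ and $D\chi\in G$. Suppose that the Taylor series of $\chi(x)-x$ has a first nonzero term $R$, of degree $k\ge3$. Then
$$DR(x)=\lim_{s\to0}s^{1-k}\log D\chi(sx)\in\g,$$
contrary to Lemma \ref{quadratic}. So $\chi$ is the identity near $0$.
\end{proof}

\begin{lemma}\label{identity}
Assume that $C$ has no half-line summand. If a local order embedding $\chi:\U\to V$ of a domain fixes each point of a nonempty open set, then it is the identity.
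\end{lemma}

\begin{proof}
Let $\mathcal O$ be the interior of the set of fixed points, and suppose $\mathcal O\ne\U$. Then $\mathcal O$ has a boundary point in $\U$. Take a point of $\mathcal O$ close to it, and the largest open Euclidean ball in $\mathcal O$ with this centre. The ball has a boundary point $x_0\in\U\setminus\mathcal O$. Let $N$ be an open neighbourhood of $x_0$ on which $\chi$ is an order embedding. By Lemma \ref{geom}(i) there are independent extreme vectors $r_1,r_2$ that are not tangent to the ball at $x_0$. Hence there are real $s_1,s_2$ such that $p_j=x+s_jr_j\in\mathcal O\cap N$ for all $x$ near $x_0$.

Fix such an $x$ and suppose $p_j\le x$. Then $p_j\le\chi(x)$. For small $\eps>0$, the point $z=p_j+\eps(\chi(x)-p_j)$ lies in $\mathcal O\cap N$, and $\chi(z)=z\le\chi(x)$. So $p_j\le z\le x$. Since $r_j$ is extreme, $z-p_j\in\R r_j$, and therefore $\chi(x)\in x+\R r_j$. If $p_j\ge x$, the same argument works with the inequalities reversed. Using both $j=1$ and $j=2$ we get $\chi(x)=x$. Thus $x_0\in\mathcal O$, a contradiction.
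\end{proof}

The last lemma deals with half-line summands.

\begin{lemma}\label{split}
Let $C=\R_+\times C_1\subset\R\times V_1$, let $\U=J\times\U_1$ be an open ball, and let $\phi:\U\to W$ be an order embedding. Then, for a suitable linear identification $W=\R\times W_1$, we have $K=\R_+\times K_1$ and
$$\phi_-(s,x)=(f(s),\theta(x)),$$
where $f$ is strictly increasing and $\theta$ is an order embedding with $\theta_-=\theta$.
\end{lemma}

\begin{proof}
For $p\le p'$ in $\U$ we have $\Phi([p,p'])=[\phi_-(p),\phi_+(p')]\cap\Phi(\U)$. This set is nonempty, compact, and relatively open in the convex set $[\phi_-(p),\phi_+(p')]$, so it equals the latter.

Fix $c\in J$ and divide $\U$ into the parts $\{s<c\}$ and $\{s\ge c\}$. Any two points of one part lie in an order interval contained in that part. So the images of the two parts under $\Phi$ are convex. They are disjoint and the first is open. Hence there are a linear functional $\lambda$ and a number $\beta$ with $\lambda<\beta$ on the first image and $\lambda\ge\beta$ on the second.

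Take $(s,x)\in\U$ with $s<c$, and put
$$w=\phi_-(s,x),\qquad a=\phi_-(c,x)-w\in K\setminus\{0\},\qquad \gamma=\beta-\lambda(w)>0.$$
For $w'\in\Phi(\U)$ and $p\in\U$, the inequalities $w'\ge\phi_-(p)$ and $g(w')\ge p$ are equivalent. Using this for $p=(c,x)$ and $p=(s,x)$, we find that for all $v$ near $a$,
$$v\ge a\iff v\ge0\ \text{ and }\ \lambda(v)\ge\gamma.$$
The choices $v=a$ and $v=(1-\eps)a$ give $\lambda(a)=\gamma$. For $b\in K$, the choice $v=a+\eps b$ gives $\lambda(b)\ge0$, and the choice $v=a+\eps(b-\lambda(b)a/\gamma)$ gives $b\ge\lambda(b)a/\gamma$. Thus
$$K=\R_+a+(K\cap\ker\lambda).$$

In particular, $\R_+a$ is the only extreme ray outside $\ker\lambda$, so it does not depend on $(s,x)$. It does not depend on $c$ either, because $a$ is extreme and increases with $c$. As $\ker\lambda$ is the span of the other extreme rays, we may take the same $\lambda$ for all $c$. Put $W_1=\ker\lambda$. We have shown that $\lambda(\phi_-(c,x))=\beta$ depends only on $c$, and that the $W_1$-component of $\phi_-(s,x)$ depends only on $x$. The stated properties of $f$ and $\theta$ follow because $\phi_-$ is an order embedding and $(\phi_-)_-=\phi_-$.
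\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Assume first that $\phi$ is continuous at $0$. By Proposition \ref{local}, $\phi=T\psi_A$ near $0$. Let $\U_0$ be the component of $\U\cap\U_A$ containing $0$. The map $T^{-1}\phi\circ\psi_{-A}$ is a local order embedding of the domain $\psi_A(\U_0)$ and is the identity near $0$. By Lemma \ref{identity}, $\phi=T\psi_A$ on $\U_0$.

Let $x\in\U$ lie in the closure of $\U_0$. Since $\phi$ is bounded near $x$, Proposition \ref{model} gives $x\in\U_A$, and so $x\in\U_0$. As $\U$ is connected, $\U_0=\U$.

In general, $\phi$ is continuous at some point. After translations, the case just treated shows that $\phi$ is continuous everywhere, and in particular at $0$. Uniqueness follows from $D\phi(0)=T$ and $D^2\phi(0)=-2TA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
If $h_j$ is of type $j$, then locally $h_j(s,x)\le h_j(s',x')$ implies $s_j\le s_j'$. Together with Proposition \ref{model}, this shows that every map of the stated form is a local order embedding.

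Conversely, take a ball on which $\phi$ is an order embedding. Apply Lemma \ref{split} $k$ times, and then Theorem \ref{main} to the remaining factor. We obtain a linear bijection $T$ with $TC=K$ such that
$$T^{-1}\phi_-(s,x)=(f_1(s_1),\dots,f_k(s_k),\theta(x)),$$
where the $f_j$ are strictly increasing and $\theta$ is an analytic order embedding into $V_0$. Since $\phi_-(p)\le\phi(p)\le\phi_-(p+te)$ for small $t>0$, we get $T^{-1}\phi=(h_1,\dots,h_k,\theta)$ with $f_j(s_j)\le h_j(s,x)\le f_j(s_j+)$. So $h_j$ is of type $j$ on the ball.

The $k$ coordinate half-lines are exactly the extreme rays of $C$ that do not lie in the span of the other extreme rays. Hence every element of $G$ permutes them and preserves $V_0$. We may therefore use one $T$ on all of $\U$ and write $T^{-1}\phi=(h_1,\dots,h_k,\phi_0)$, where $\phi_0$ is analytic and the $h_j$ locally have the types $1,\dots,k$ in some order. A function cannot have two types on an open set. So this order is constant on $\U$, and we absorb it into $T$.

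By Theorem \ref{main}, after one more change of $T$ we have $\phi_0(s,x)=\psi_A(x)$ near $0$, with $A\in\A(C_0)$. By analyticity this holds on the component of $\U\cap(\R^k\times\U_A)$ containing $0$. As in the preceding proof, that component is $\U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{affine}]
A cone with a half-line summand is a Siegel cone with $E=\{0\}$, and it has the nonaffine order embedding $(s,x)\mapsto(s^3,x)$. For any other cone, Proposition \ref{model} and Theorem \ref{main} show that nonaffine order embeddings exist exactly when $\A(C)\neq\{0\}$. Now apply Lemma \ref{structure}.
\end{proof}

\section{Final remarks}

\begin{enumerate}
\item Let $C$ be the cone of squares of a Euclidean Jordan algebra with no one-dimensional ideal. The Jordan triple products $A(x,y)=\{x,a,y\}$, $a\in V$, form a $d$-dimensional subspace of $\A(C)$, because $\g$ contains all multiplication operators and their commutators \cite{FK}. By Lemma \ref{structure} they exhaust $\A(C)$. The flow of $-\{x,a,x\}$ is $(x^{-1}+sa)^{-1}$. Hence the normalized local order embeddings are the rational maps
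$$x\mapsto T(x^{-1}+a)^{-1}.$$
For $V=S_n$ the group $G$ consists of the congruences, and we recover the main theorem of \cite{Se}. The same formula covers complex and quaternionic hermitian matrices, Lorentz cones, the Albert algebra, and all their direct sums.

\item Let $C$ be a Siegel cone. Then $(1,u,q(u,u))\in C$, and projecting onto $Z$ gives $q(u,u)\in\Gamma$. Moreover $q(u,u)\neq0$ for $u\ne0$, since $C$ contains no line. If $C$ is strictly convex and $d\ge3$, then $\Gamma\subset\partial C$ forces $\dim Z=1$, so $C$ is a Lorentz cone. If $C$ is polyhedral, then all extreme vectors are eigenvectors of every member of $\g$. The nilpotent maps $N_v$ then vanish, so $E=\{0\}$.

Thus all order embeddings of domains are affine for strictly convex cones with $d\ge3$ other than Lorentz cones, and for polyhedral cones without a half-line summand.

\item The Loewner theorem for complex matrix domains \cite[Theorem 1.2]{MoS} extends as follows.

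\begin{theorem}
Assume that $C$ has no half-line summand and let $\U\subset V$ be a domain. A map $\phi:\U\to W$ is an order embedding if and only if it has a continuous extension to $\U\cup\Pi_C$ that maps $\Pi_C$ biholomorphically onto $\Pi_K$.
\end{theorem}

\begin{proof}
An order embedding has such an extension by Theorem \ref{main} and Proposition \ref{model}. Conversely, let $F$ be such an extension and let $x\in\U$. By reflection and the edge-of-the-wedge theorem, $F$ extends holomorphically to a neighbourhood of $x$. Put $T=D\phi(x)$. For $c\in C^\circ$ and nonzero $\ell\in K^*$, the function $\zeta\mapsto\ell(F(x+\zeta c))$ is real for small real $\zeta$ and preserves the upper half-plane. So its derivative at $0$ is positive, and $TC^\circ\subset K^\circ$.

As $t\downarrow0$, the automorphisms $z\mapsto F^{-1}\bigl((F(x+tz)-\phi(x))/t\bigr)$ of $\Pi_C$ converge locally uniformly to the self-map $F^{-1}\circ T$. By H.~Cartan's theorem \cite[Chapter 5]{Na}, a self-map of a bounded domain that is a limit of automorphisms is an automorphism. Since $\Pi_C$ is biholomorphic to a bounded domain, $T$ is invertible and $TC=K$. The inverse function theorem and integration along segments show that $\phi$ is a local order embedding. By Theorem \ref{main} and Proposition \ref{model} it is an order embedding.
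\end{proof}

\item Up to a sign, it is enough to preserve comparability. Let $d\ge2$, and suppose that on an open ball $x,y$ are comparable exactly when $\phi(x),\phi(y)$ are. We show that $\phi$ or $-\phi$ is an order embedding of the ball, using the forcing argument familiar from comparability graphs.

Fix $v\notin C\cup(-C)$. For distinct $x\le y$ there is $z>x$ incomparable with $y$: for small $\eps>0$, take $z=y+\eps v$ if $x<y$, and $z=\frac12(x+y)+\eps e$ otherwise. It follows that $\phi(x)\neq\phi(y)$. By transitivity, $\phi$ either preserves the order of both pairs $(x,y)$, $(x,z)$ or reverses both. For the same reason, if $x<y$ and $(x',y')$ is near $(x,y)$, then $\phi$ treats the pairs $(x',y')$, $(x',y+\eps v)$, and $(x+\eps v,y+\eps v)$ alike. So its behaviour is locally constant, hence constant, on the convex set of pairs $x<y$. This proves the assertion.

On a domain the signs agree on overlapping balls. Our theorems therefore also describe all maps that locally preserve comparability in both directions.

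\item The remaining hypotheses cannot be dropped. Let $h:V\to\R$ be any order-preserving function, possibly discontinuous. Then $x\mapsto(x,h(x))$ is an order embedding into $V\times\R$, ordered by $C\times\R_+$. So for every cone the bound $\dim W\le\dim V$ is sharp. The maps $x\mapsto x+h(x)e$ show that preserving order in one direction is not enough. Finally, Theorem \ref{main} fails in infinite dimensions even for bijections. The cone of nonnegative continuous functions on $[0,1]$ has no half-line summand, yet $f\mapsto f^3$ is an order automorphism of the ambient space.
\end{enumerate}

\end{document}
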